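# A short proof of the Hitczenko–Montgomery-Smith decoupling inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a sum of adapted real random variables and let $T$ be the sum of a decoupled tangent sequence. Hitczenko and Montgomery-Smith proved that $E\Phi(|S|)\le C^{1+q}E\Phi(|T|)$ for every nondecreasing $\Phi$ of growth order at most $q$, where $C$ is universal. We give a short, self-contained proof with the constant $65\cdot 50^q$. Stopping two exponential martingales with a common normalizer gives a tail inequality that involves neither $\Phi$ nor $q$. The theorem follows from it by Cauchy–Schwarz.

## 1. The theorem and previous work

Let $(f_k)$ be real random variables on $(\Omega,\mathcal F,P)$, adapted to a filtration $(\mathcal F_k)$. Let $\mu_k$ be a regular conditional law of $f_k$ given $\mathcal F_{k-1}$.

A *decoupled version* of $(f_k)$, in the sense of Kwapień and Woyczyński [13], is an adapted sequence $(g_k)$, possibly on an enlarged filtered space, with two properties:

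- $g_k$ also has conditional law $\mu_k$ given $\mathcal F_{k-1}$;
- given some $\sigma$-algebra $\mathcal G$, the $g_k$ are independent with laws $\mu_k$.

Put
$$S=\sum_{k=1}^n f_k,\qquad T=\sum_{k=1}^n g_k .$$
Infinite series are treated at the end of Section 4.

For $q>0$, let $F_q$ be the class of continuous nondecreasing functions $\Phi:[0,\infty)\to[0,\infty)$ such that $\Phi(0)=0$ and
$$\Phi(cx)\le c^q\Phi(x)\qquad (x\ge0,\ c\ge2).$$

**Theorem 1.** *For every $q>0$ and every $\Phi\in F_q$,*
$$E\Phi(|S|)\le 65\cdot 50^q\,E\Phi(|T|).$$

This is the main theorem of Hitczenko and Montgomery-Smith [11, Theorem 1.1], with $C=65$ in their bound $C^{1+q}$. No integrability or symmetry of the $f_k$ is assumed, and $\Phi$ need not be convex.

### Previous results

Klass [12] proved the inequality for randomly stopped sums of independent variables. For general adapted sequences, Hitczenko proved it with a constant depending on $\Phi$ [7]. He later showed that $\|S\|_p\le C\|T\|_p$ with $C$ independent of $p\ge1$ [9]; see also [5, Chapter 7]. Sharp $L_p$ constants are known for nonnegative summands [10] and for $p=2$ [6]. Cox and Veraar [3] treat vector-valued versions by extrapolation methods related to those of [9, 11].

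The simplest earlier proof of the full theorem that I know is the original one. It has three main ingredients:

1. a good-$\lambda$ inequality for the conditional $L_q$ norm of the decoupled sum, imported from [9, Theorem 5.1 and the proof of Lemma 2.3], which supplies the dependence on $q$;
2. a conditional converse Kolmogorov inequality, used to derive a second good-$\lambda$ inequality;
3. the Davis decomposition, used to obtain predictably bounded increments.

### What is new

The proof below needs none of these three results, and it uses no moment inequality. Its main tool is optional stopping for bounded martingales in finite time. It keeps the elementary parts of the earlier argument: symmetrization, Lévy's inequality and the comparison of maximal terms. Their short proofs are included.

The new intermediate result is the following. Realize $(g_k)$ in the standard way recalled in Section 2, and put
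$$V=\max_{k\le n}\Big|\sum_{j\le k}(f_j-g_j)\Big|,\qquad\text{so that}\qquad |S|\le V+|T|.$$

**Theorem 2.** *For all $x\ge0$ and $a>0$,*
$$P(V>x+12a)\le 8\sqrt{P(V>x)\,P(|T|>a)}.\tag{1}$$

A plain comparison $P(|S|>Ca)\le C\,P(|T|>a)$ would imply Theorem 1 at once, up to constants, but it is false by an example of Talagrand (see [8] and [11, Proposition 2.3]). Inequality (1) serves in its place.

### Sources of the ideas

The exponential martingale is Wald's [14]. In decoupling it underlies de la Peña's bound $Ee^{\lambda S}\le (Ee^{2\lambda T})^{1/2}$ [4]. I also recall square-root tail comparisons associated with de la Peña and Pinelis, and I claim no novelty for the case $x=0$ of (1). It is the factor $P(V>x)$ that allows (1) to be integrated.

Step 1 below is an exponential form of the first-passage argument of Kolmogorov and Hoffmann-Jørgensen. The two passage times in Step 2 come from the good-$\lambda$ method of Burkholder and Gundy [2].

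## 2. Symmetrization

Every decoupled version satisfies
$$P(g_1\in B_1,\dots,g_n\in B_n)=E\prod_{k\le n}\mu_k(B_k).$$
Theorem 1 involves only the separate laws of $S$ and $T$, so we may use any realization of this law.

Take the product of $(\Omega,\mathcal F,P)$ with a space carrying independent variables $U_k,U_k'$, uniform on $(0,1)$. We keep the notation $\mathcal F,\mathcal F_k$ for the original $\sigma$-algebras. Let $Q_k$ be the quantile function of $\mu_k$, and set
$$g_k=Q_k(U_k),\qquad g_k'=Q_k(U_k'),\qquad \mathcal H_k=\mathcal F_k\vee\sigma(U_j,U_j':j\le k).$$

Given $\mathcal H_{k-1}$, the three variables $f_k,g_k,g_k'$ are independent with law $\mu_k$. Given $\mathcal F$, all of $g_1,g_1',\dots,g_n,g_n'$ are independent, and $g_k,g_k'$ have law $\mu_k$. Therefore the $(\mathcal H_k)$-adapted variables
$$\xi_k=f_k-g_k,\qquad \eta_k=g_k'-g_k$$
have the following properties.

**(A)** Given $\mathcal H_{k-1}$, the variables $\xi_k$ and $\eta_k$ have the same symmetric law $\nu_k$. This law is $\mathcal F_{k-1}$-measurable.

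**(B)** Given $\mathcal F$, the $\eta_k$ are independent with laws $\nu_k$.

For any sequence $(W_k)$, write $W_k^*=\max_{1\le j\le k}|W_j|$, $W_0^*=0$ and $W^*=W_n^*$.

## 3. Proof of Theorem 2

By scaling, assume $a=1$. Fix $t>0$. Let $\theta(z)=z\mathbf 1_{\{|z|\le4\}}$, and define
$$X_k=\sum_{j\le k}\theta(\xi_j),\qquad Y_k=\sum_{j\le k}\theta(\eta_j),\qquad M_k=\prod_{j\le k}\int\cosh\big(t\theta(z)\big)\,\nu_j(dz).$$
Then $X_0=Y_0=0$ and $1=M_0\le M_1\le\dots\le M_n$.

Since $\nu_k$ is symmetric and $\theta$ is odd,
$$\int\cosh\big(ty+t\theta(z)\big)\,\nu_k(dz)=\cosh(ty)\,\frac{M_k}{M_{k-1}}\qquad(y\in\mathbb R).$$
We therefore have two bounded martingales starting at $1$:

- by (A), $Z_k=\cosh(tX_k)/M_k$ is an $(\mathcal H_k)$-martingale;
- by (B), $\cosh(tY_k)/M_k$ is a martingale *conditionally on $\mathcal F$*, and under this conditioning the $M_k$ are constants.

**Step 1: stop the decoupled martingale.** Stop $\cosh(tY_k)/M_k$ when $|Y_k|$ first exceeds $2$, or at time $n$ if this never happens. If $Y^*\le2$, the stopped value is at most $e^{2t}/M_n$. Otherwise it is at most $e^{6t}$, because the jumps of $Y$ have size at most $4$. Optional stopping, conditionally on $\mathcal F$, gives
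$$1\le \frac{e^{2t}}{M_n}+e^{6t}P(Y^*>2\mid\mathcal F)\qquad\text{a.s.}\tag{2}$$

**Step 2: stop the other martingale.** Let $\sigma\le\tau$ be the first times at which $|X_k|$ exceeds $x$ and $x+12$ respectively, with value $\infty$ if there is no such time. Since $Z$ is a nonnegative martingale,
$$E[Z_\tau;\tau\le n]=E[Z_n;\tau\le n]\le E[Z_n;\sigma\le n]=E[Z_\sigma;\sigma\le n].$$
On $\{\tau\le n\}$ we have $Z_\tau\ge e^{t(x+12)}/(2M_n)$. On $\{\sigma\le n\}$ we have $Z_\sigma\le e^{t(x+4)}$. Hence
$$E\big[M_n^{-1};\,X^*>x+12\big]\le 2e^{-8t}P(X^*>x).\tag{3}$$

Given $0<\varepsilon\le1$, choose $t$ so that $e^{6t}=2/\varepsilon$. Integrate (2) over the event $\{X^*>x+12\}$ and apply (3). This gives
$$P(X^*>x+12)-\varepsilon P(X^*>x)\le\frac2\varepsilon\,P(Y^*>2).\tag{4}$$

**Step 3: remove the truncation.** Let $R_k=\sum_{j\le k}\eta_j$ and $w=P(R^*>2)$. Then
$$w\le 2P(|R_n|>2)\le 4P(|T|>1).\tag{5}$$
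The first inequality is Lévy's. By (B), once $|R_k|$ first exceeds $2$, the remaining sum is conditionally symmetric, so $R_k(R_n-R_k)\ge0$ with conditional probability at least $1/2$. The second inequality holds because $R_n$ is a difference of two variables with the law of $T$.

If $R^*\le2$, then $\eta^*\le4$ and $Y_k=R_k$ for all $k$. Thus $P(Y^*>2)\le w$ and $P(\eta^*>4)\le w$. Property (A) now gives the standard comparison of maximal terms ([7], [13, Theorem 5.2.1]):
$$\begin{aligned}
P(\xi^*>4)&\le P(\eta^*>4)+\sum_{k\le n}P(\eta_{k-1}^*\le4,\ |\xi_k|>4)\\
&=P(\eta^*>4)+\sum_{k\le n}P(\eta_{k-1}^*\le4,\ |\eta_k|>4)=2P(\eta^*>4)\le2w .
\end{aligned}$$
Since $V=X^*$ on $\{\xi^*\le4\}$, it follows that $P(V\ne X^*)\le2w$.

The function $\mathbf 1_{(x+12,\infty)}-\varepsilon\mathbf 1_{(x,\infty)}$ takes values in $[-\varepsilon,1-\varepsilon]$, an interval of length $1$. Replacing $X^*$ by $V$ therefore changes the left side of (4) by at most $2w$. Using (5), we obtain
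$$P(V>x+12)\le\varepsilon P(V>x)+\Big(\frac2\varepsilon+2\Big)w\le\varepsilon P(V>x)+\frac{16}{\varepsilon}P(|T|>1).$$
The resulting bound on $P(V>x+12)$ is trivially true for $\varepsilon>1$ as well. Taking the infimum over $\varepsilon>0$ gives (1). $\square$

## 4. Proof of Theorem 1

If $\Phi\in F_q$, then $\min(\Phi,N)\in F_q$ for every $N>0$. By monotone convergence we may therefore assume that $\Phi$ is bounded. Put
$$I=E\Phi(V/24),\qquad J=E\Phi(|T|).$$

Recall that $E\Phi(W)=\int_0^\infty P(W>a)\,d\Phi(a)$ for $W\ge0$. Take $x=12a$ in (1), integrate with respect to $d\Phi(a)$, and apply Cauchy–Schwarz:
$$I\le 8\sqrt{E\Phi(V/12)\cdot J}\le 8\sqrt{2^qIJ}.$$
Since $I$ is finite, $I\le64\cdot2^qJ$. Finally, $|S|\le V+|T|\le25\max(V/24,|T|)$, so
$$E\Phi(|S|)\le25^q(I+J)\le65\cdot50^qJ.\qquad\square$$

**Infinite series.** Suppose that $\sum f_k$ and $\sum g_k$ converge in probability to $S$ and $T$. The convergence of $\sum g_k$ and the law of its sum do not depend on the realization. Write $V_n,T_n$ for the variables at time $n$, and let $V=\sup_nV_n$.

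Apply (1) to $V_n,T_n$ with $a'>a$ in place of $a$. Let $n\to\infty$, using $\limsup_n P(|T_n|>a')\le P(|T|>a)$, and then let $a'\downarrow a$. This proves (1) for $V$ and $T$. Since $|S|\le V+|T|$ still holds almost surely, the proof above applies unchanged, with $\Phi(\infty)=\sup\Phi$.

## 5. Norm inequalities

The proof of the main theorem is complete. This section shows that the decoupling corollaries of [11] also follow quickly, without the interpolation results used there.

**$L_p$ and Orlicz norms.** Taking $\Phi(x)=x^p$ gives Hitczenko's inequality [9] in the explicit form
$$\|S\|_p\le50\cdot65^{1/p}\,\|T\|_p\qquad(0<p\le\infty),$$
where $p=\infty$ follows by taking the limit.

More generally, let $r\ge1$ and suppose that $\Phi\in F_{rp}$ also satisfies $\Phi(cx)\ge c^p\Phi(x)$ for $c\ge2$. With $c=65^{1/p}50^r$ and any $\lambda>0$, Theorem 1 gives
$$E\Phi\big(|S|/(c\lambda)\big)\le c^{-p}E\Phi(|S|/\lambda)\le E\Phi(|T|/\lambda).$$
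So the Orlicz norms satisfy $\|S\|_\Phi\le65^{1/p}50^r\|T\|_\Phi$. This is [11, Corollary 1.2].

**Rearrangements.** Let $W^\#(u)=\inf\{a\ge0:P(|W|>a)\le u\}$ for $u>0$. Fix $b>1$. In (1), take $x=V^\#(bu)$ and let $a\downarrow T^\#(u/(64b))$. This gives a rearranged good-$\lambda$ inequality of the type introduced by Bagby and Kurtz [1]:
$$V^\#(u)\le V^\#(bu)+12\,T^\#\big(u/(64b)\big).$$
Iterate it, noting that $V^\#$ vanishes on $[1,\infty)$. Since $S^\#(u)\le V^\#(u/2)+T^\#(u/2)$, we obtain
$$S^\#\le H_bT^\#,\qquad\text{where}\quad H_b\varphi(u)=13\sum_{j\ge-1}\varphi(b^ju/128).\tag{6}$$

**Lorentz norms.** Let $0<p<\infty$, $0<q\le\infty$ and $s=\min(1,q)$. Up to normalization, $\|W\|_{p,q}=N(W^\#)$, where $N(\varphi)=\|u^{1/p}\varphi(u)\|_{L_q(du/u)}$. The functional $N^s$ is subadditive, and $N(\varphi(c\,\cdot))=c^{-1/p}N(\varphi)$. Taking $b=2^p$ in (6) and summing a geometric series gives
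$$\|S\|_{p,q}\le 26\cdot128^{1/p}\,(1-2^{-s})^{-1/s}\,\|T\|_{p,q}.$$
The constant is uniformly bounded for $p,q\ge p_0>0$, as asserted in [11, Corollary 1.5].

**$K$-interpolation spaces.** Let $p\ge p_0>0$, $r\ge1$ and $s=\min(1,p_0)$. The same computation bounds $H_{2^p}$ on both $L_p$ and $L_{rp}$ by
$$c=26\cdot128^{1/p_0}(1-2^{-s/r})^{-1/s}.$$
If $T^\#=\varphi+\psi$, then (6) lets us split $S^\#$ into two nonnegative functions bounded by $H_{2^p}|\varphi|$ and $H_{2^p}|\psi|$. Hence the $K$-functional of $S$ for the couple $(L_p,L_{rp})$ is at most $c$ times that of $T$. By the definition of a $K$-interpolation space, this gives [11, Corollary 1.4].
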